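# A sharp Barth–Larsen theorem for quadrics, and adjunction theory in codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Arrondo and Caravantes that a smooth $k$-fold in a smooth quadric of dimension $2k-2$, $k\ge3$, has Picard group generated by the hyperplane class unless it is the Segre variety $\mathbb P^1\times\mathbb P^{k-1}$. This removes all exceptions for $n\ge 6$ from de Cataldo's theorem on the reduction morphisms of codimension two subvarieties of $Q^n$. For $n=5$ we determine the exact list of threefolds not of log-general type. One of them has a nontrivial first reduction, which corrects de Cataldo's statement.

## 1. Introduction

We work over $\mathbb C$. Throughout, $Q=Q^n\subset\mathbb P^{n+1}$ is a smooth quadric with hyperplane class $h$. We let $X\subset Q$ be a smooth connected subvariety of degree $d$ and sectional genus $g$, with $L=h|_X$ and normal bundle $N$. A *complete intersection of type $(a,b)$* is cut out on $Q$ by forms of degrees $a$ and $b$.

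The first reduction $(X',L')$ exists when $K_X+(\dim X-1)L$ is nef and big. If $K_{X'}+(\dim X-2)L'$ is also nef and big, then $X$ is *of log-general type* and has a second reduction.

### Previous results

In codimension two, de Cataldo [dC1] states the following.

* The first reduction is always an isomorphism, and so is the second if $n\ge7$.
* For $n=6$, the second reduction is an isomorphism if $d\neq14,16,22$. For $n=5$, it only blows down divisors to smooth curves if $d\ne14,20$.
* Varieties not of log-general type have a coarse classification. It leaves open quadric bundles of degree 12 and scrolls of degrees 14 and 20 in $Q^6$. In $Q^5$ it leaves open a Del Pezzo fibration of degree 12, and restricts conic bundles only to $d\le18$ or $d=44$.

Fania and Ottaviani [FO] later bounded the degree of fourfolds in $Q^6$ not of general type.

By Barth–Larsen, a $k$-fold in $Q^n$ has $\operatorname{Pic}X=\mathbb ZL$ if $n\le2k-3$. For $n=2k-2$, Arrondo and Caravantes [AC, Example 4.1] showed that the Picard number is one when $k$ is odd. When $k$ is even it is at most two (see also [P]), and it equals two for $\mathbb P^1\times\mathbb P^{k-1}$. Strengthening a conjecture of Arrondo [A, Conjecture 4.5], they conjectured that this is the only exception.

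### New results

**Theorem A.** *Let $X\subset Q^{2k-2}$ have dimension $k\ge3$. Then $\operatorname{Pic}X=\mathbb ZL$, unless $k$ is even and $X$ is the Segre variety $\mathbb P^1\times\mathbb P^{k-1}$.*

**Theorem B.** *Let $X\subset Q^n$ have codimension two, with $n\ge6$. The first and second reductions are isomorphisms whenever they exist. If $X$ is neither a complete intersection nor the Segre variety $\mathbb P^1\times\mathbb P^3$, then:*

1. *$K_X+(n-4)L$ is ample, so $X$ is of log-general type;*
2. *if $n=6$, then $K_X$ is nef.*

Thus every smooth fourfold of degree $d>12$ in $Q^6$ is a minimal model, and type $(2,3)$ shows that the bound is sharp. This is the analogue for $Q^6$ of the minimality conjecture for $Q^5$ in [dC1]. We do not settle that conjecture for $Q^5$.

**Theorem C.** *A smooth threefold $X\subset Q^5$ not of log-general type is a complete intersection of type $(1,1)$, $(1,2)$, $(1,3)$ or $(2,2)$, or belongs to a row of the following table. Every row occurs.*

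| row | $d$ | $g$ | structure |
|---|---|---|---|
| 1 | 4 | 0 | scroll over $\mathbb P^1$ |
| 2 | 6 | 1 | $\mathbb P(T_{\mathbb P^2})$ |
| 3 | 6 | 2 | quadric fibration over $\mathbb P^1$ |
| 4 | 8 | 4 | scroll over $\mathbb P^1\times\mathbb P^1$ |
| 5 | 10 | 7 | prime Fano threefold of genus 7 blown up at two points |
| 6 | 10 | 8 | quartic Del Pezzo fibration over $\mathbb P^1$ |
| 7 | 12 | 10 | scroll over a K3 surface |
| 8 | 12 | 10 | sextic Del Pezzo fibration over $\mathbb P^1$ |
| 9 | 12 | 11 | conic bundle over $\mathbb P^2$ |
| 10 | 12 | 12 | conic bundle over $\mathbb P^1\times\mathbb P^1$ |
| 11 | 14 | 14 | conic bundle over a cubic surface |
| 12 | 18 | 24 | conic bundle over a K3 surface of degree 14 |

**Corollary D.** *Let $X\subset Q^5$ be a smooth threefold. If $d>18$, then $X$ is of log-general type. The first reduction, when it exists, is an isomorphism except in row 5, where it contracts two planes. In each of de Cataldo's exceptional degrees $14$ and $20$, there is a threefold whose second reduction contracts a divisor to a point.*

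Row 5 is missing from the list in degree $\le10$ of [dC2], on which the statement about first reductions in [dC1] rests. We do not use the completeness of that list.

## 2. Proof of Theorem A

Deriving Barth-type theorems from Le Potier vanishing is an idea of Schneider and Zintl [SZ]. On a quadric, $N$ is a priori only 1-ample in Sommese's sense, which loses exactly the degree we need. We recover it by semismallness. We use four known results.

* **Larsen** [L, Theorem 3.2.1]. For a smooth $k$-fold $X\subset\mathbb P^r$, we have $\pi_i(\mathbb P^r,X)=0$ for $i\le2k-r+1$.
* **Le Potier** [LP]. For a vector bundle $E$, we have $H^q(X,\Omega^p_X\otimes E)\cong H^q(\mathbb P(E),\Omega^p_{\mathbb P(E)}(1))$.
* **Esnault–Viehweg** [EV, Theorem 2.4]; see [dCM, Remark 2.1.8]. Let $Z$ be smooth and projective. Let $f:Z\to\mathbb P^r$ be semismall onto its image, meaning that for every $i$ the points with $i$-dimensional fibre form a set of dimension at most $\dim Z-2i$. Then $H^q(Z,\Omega_Z^p\otimes f^*\mathcal O(1))=0$ for $p+q>\dim Z$.
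* **Adjunction theory** [BS, §7.2]. For $k\ge3$, the divisor $K_X+(k-1)L$ is nef unless $X$ is a linear space, a quadric, or a scroll over a curve.

Write $Q\subset\mathbb P(V)$ with $\dim V=2k$. By Larsen's theorem, $X$ is simply connected and $\pi_2(X)\to\pi_2(\mathbb P(V))$ is onto. So $\operatorname{Pic}X$ is a lattice in which $L$ is indivisible. It suffices to show that $X$ has Picard number one or is the Segre variety with $k$ even.

For $x\in X$, let $T_x\subset x^\perp$ be the affine tangent space, of dimension $k+1$. Then $\Lambda_x=\mathbb P(T_x^\perp)$ is a $(k-2)$-plane through $x$. The quadratic form identifies the fibre of $\Omega_Q$ at $x$ with $x\wedge x^\perp\subset\bigwedge^2V$, and the fibre of $N^*$ with $x\wedge T_x^\perp$. Hence the bundle of lines in $N^*$ is
$$Z=\mathbb P(N)=\{(x,\ell):\ \ell\text{ a line},\ x\in\ell\subset\Lambda_x\},\qquad \dim Z=2k-3 .$$
The map $f:Z\to\mathbb P(\bigwedge^2V)$, $(x,\ell)\mapsto\ell$, satisfies $f^*\mathcal O(1)=\mathcal O_Z(1)$. The fibre over $\ell$ embeds in $\ell\cap X$, so **every fibre has dimension at most one**.

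**Case 1: $f$ is generically finite.** The one-dimensional fibres lie in a proper closed subset of $Z$, so their images form a set of dimension at most $\dim Z-2$. Thus $f$ is semismall. Therefore
$$H^2(X,N^*)^*\cong H^{k-2}(X,\Omega_X^k\otimes N)\cong H^{k-2}(Z,\Omega_Z^k(1))=0 .$$
By Kodaira vanishing, $H^1(\mathcal O_X(-1))=H^2(\mathcal O_X(-2))=0$. The Euler sequence and the two conormal sequences now give surjections
$$H^0(\mathcal O_X)\twoheadrightarrow H^1(\Omega_{\mathbb P(V)}|_X)\twoheadrightarrow H^1(\Omega_Q|_X)\twoheadrightarrow H^1(\Omega_X).$$
So $h^{1,1}(X)=1$.

**Case 2: $f$ is not generically finite.** Then for every $\ell\in f(Z)$ the fibre is all of $\ell$. That is, $\ell\subset X$, and $\ell\subset\Lambda_y$ for all $y\in\ell$. In particular $\Lambda_y\subset X$ for all $y\in X$.

Take $x$ general and $(x,\ell)\in Z$. For $y,z\in\ell$ we have $z\in\Lambda_y\subset X$. Hence every $\Lambda_y$ with $y\in\ell$ lies in
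$$\Sigma=\bigcap_{z\in\ell}\mathbb P(T_z).$$
If $\Lambda_y$ is constant along $\ell$, then so is $T_y$, and $\dim\Sigma=k$. Otherwise $\Sigma$ contains two distinct $(k-2)$-planes. In both cases a fixed $(k-1)$-plane containing $\ell$ is tangent to $X$ along $\ell$. This gives a subbundle $\mathcal O(1)^{k-2}\subset N_{\ell/X}$.

Since $\ell$ passes through a general point, $N_{\ell/X}$ is nef. So $\deg N_{\ell/X}\ge k-2$, which means $K_X\cdot\ell\le-k$. Thus $K_X+(k-1)L$ is not nef. If the Picard number is not one, $X$ is a scroll over a curve. The curve is $\mathbb P^1$, as $X$ is simply connected.

Let $U\subset V\otimes\mathcal O_{\mathbb P^1}$ be the rank $k$ bundle of rulings, which has degree $-d$. Since $X$ is embedded, the derivative $U\to(V/U)\otimes\Omega_{\mathbb P^1}$ is injective on every fibre. It is therefore an isomorphism. Taking degrees gives $-d=d-2k$, so $d=k$. As $U^*$ is ample, $U^*=\mathcal O(1)^k$. Two rulings span $\mathbb P(V)$, so $X$ is the Segre variety. The rulings are disjoint maximal isotropic subspaces of the same family, which forces $k$ to be even. ∎

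## 3. Numerical preliminaries in codimension two

From now on $X\subset Q^n$ has codimension two and $n\ge5$. Write $[X]=mh^2$, so that $d=2m$ and $c_2(N)=mL^2$. If $X$ lies in a hyperplane, it is a complete intersection of type $(1,m)$, by Klein's theorem on quadrics of rank at least five.

**Lemma 3.1.** *Suppose $K_X=(a+b-n)L$ and $m=ab$, where $a\in\{1,2\}$, $a\le b$ and $a+b<n$. Then $X$ is a complete intersection of type $(a,b)$.*

*Proof.* We have $c(N)=(1+aL)(1+bL)$. So $X$ has the same Hilbert polynomial as a smooth complete intersection $X_0$ of that type. By Kodaira vanishing, $h^0(\mathcal I_X(t))\ge h^0(\mathcal I_{X_0}(t))$ for $t\ge0$. Thus $X$ lies on divisors $V_a,V_b\subset Q$ of degrees $a,b$, where the second equation is not a multiple of the first. If $a=2$, then $X$ is nondegenerate, because $ab+1\ne a+b$. So $V_a$ is integral in both cases, and $X=V_a\cap V_b$ by degree. ∎

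Now let $n=5$. Put $H=K_X+L$, $d_i=L^{3-i}H^i$ and $\chi=\chi(\mathcal O_X)$. Then $2g-2=2m+d_1$ and $c_1(N)=4L+H$. From
$$c(T_X)c(N)=1+5L+11L^2+13L^3$$
and $c_1c_2=24\chi$ we obtain the double point formulas:
$$c_2(X)=(7-m)L^2+3LH+H^2,\tag{1}$$
$$24\chi=2m(7-m)+(m-4)d_1-2d_2-d_3,\tag{2}$$
$$24\chi-c_3(X)=-4m(2m-11)+(15-m)d_1+5d_2.\tag{3}$$
Also $H^1(X,\mathbb C)=0$. Indeed, multiplication by $c_2(N)=mL^2$ on this group is injective by hard Lefschetz, and it factors through $H^5(Q)=0$.

We use two published results.

* **Lifting** ([AS, Lemma 6.1], [dC3]). Let $W\subset Q^n$, $n\ge4$, be integral of codimension two and degree greater than $2s^2$. If its general hyperplane section lies on a member of $|\mathcal O_{Q^{n-1}}(s)|$, then $W$ lies on a member of $|\mathcal O_{Q^n}(s)|$.
* **Genus bound** ([AS, §6], [dC4]). A smooth connected curve of degree $2m$ on an integral member of $|\mathcal O_{Q^3}(s)|$ has $g-1\le m^2/s+(s-3)m$.

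Part (a) below is a form of the Segre class inequality in [dC2].

**Lemma 3.2.** *Suppose $X\subset Q^5$ is not a complete intersection.*

*(a) If $h^0(\mathcal I_{X/Q}(2))\neq0$, then $\Phi:=64m-12m^2+(16-m)d_1+2d_2\ge0$.*

*(b) If $h^0(\mathcal I_{X/Q}(2))=0$, then $g-1\le m^2/3$ for $m=12$ and for $m\ge15$, and $g-1<27$ for $m=9$.*

*Proof.* (a) The second quadric gives a map $N\to\mathcal O_X(2)$. If this map were zero, the gradients of the two quadrics would be proportional along $X$, with constant ratio, and $X$ would be degenerate.

On a smooth blow-up of $X$, the image of the map becomes a line bundle $B=2L-E$ with $E$ effective. It is a quotient of the globally generated bundle $N$. Write $n_i=c_i(N)$. Then $B^2=n_1B-n_2$, and the Segre class $n_1^2-n_2$ is nonnegative on $E$. Hence
$$0\le B^3=(n_1^2-n_2)B-n_1n_2\le2(n_1^2-n_2)L-n_1n_2=\Phi .$$

(b) By lifting, a general curve section $C$ lies on no member of $|\mathcal O_{Q^3}(2)|$. Suppose $g-1\ge m^2/3$, and put $j=\lfloor m/3\rfloor$. Riemann–Roch and Clifford's theorem give $h^0(\mathcal O_C(j))\le jm+1$. For the stated values of $m$,
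$$h^0(\mathcal O_{Q^3}(j))=1+\tfrac16j(2j^2+9j+13)>jm+1 .$$
So $C$ lies on an integral member of $|\mathcal O_{Q^3}(s)|$ with $3\le s\le m/3$. Then $g-1\le m^2/s+(s-3)m\le m^2/3$.

For $m=9$, the same count gives two independent cubics. Then $C$, and hence $X$, is a complete intersection of type $(3,3)$, a contradiction. ∎

## 4. Threefolds other than conic bundles

Adjunction theory [BS, Chapter 7 and 14.1.3] gives three possibilities.

* $K_X+2L$ is not nef. Then $X$ is $\mathbb P^3$, a quadric, or a scroll over a curve.
* $K_X+2L$ is nef but not big. Then $K_X=-2L$, or $K_X+2L$ is the pull-back of an ample divisor under a quadric fibration over a curve or a linear $\mathbb P^1$-bundle over a smooth surface.
* The first reduction exists, and $X$ is the blow-up of $X'$ at $\nu\ge0$ distinct points. Put $H'=K_{X'}+L'$.
  * If $H'$ is not nef, then $(X',L')$ is $(\mathbb P^3,\mathcal O(3))$, $(Q^3,\mathcal O(2))$, or a Veronese fibration over a curve.
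  * If $H'$ is nef but not big, then $H'=0$, or $H'$ is the pull-back of an ample divisor under a Del Pezzo fibration over a curve or a conic fibration over a surface.

Since $H^1(X,\mathbb C)=0$, every base curve is $\mathbb P^1$.

### 4.1. No first reduction

The degree is even, so $X$ is not a linear space. A quadric has type $(1,1)$.

For a scroll over a curve, intersecting (1) with a fibre gives $m=2$. This is row 1.

For a quadric fibration, the same computation gives $m=3$. Here $2g-2=(K_X+2L)L^2>0$, while Castelnuovo's bound gives $g\le2$. This is row 3.

If $K_X=-2L$, then (2) reads $24=4m(5-m)$. For $m=2$, Lemma 3.1 gives type $(1,2)$. For $m=3$, formula (3) gives $c_3=6$. So this sextic Del Pezzo threefold is $\mathbb P(T_{\mathbb P^2})$ rather than $(\mathbb P^1)^3$. This is row 2.

Scrolls over surfaces are classified in [dC2]; we include a short proof. Let $X=\mathbb P(\mathcal E)\to Y$, $e=c_1(\mathcal E)$ and $a=e^2$. Pushing (1) down to $Y$ gives $3K_Y\equiv(m-6)e$. Since $K_Y+e$ is ample, $m\ge4$. We have
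$$d_1=\tfrac13(m-3)a-2m,\qquad d_2=\tfrac19(m-3)^2a-\tfrac23(m-3)a+2m,\qquad 24\chi-c_3=2K_Y^2 .$$
So (3) becomes $(m-4)(a-3m)=0$.

If $m=4$, then $-K_Y$ is ample and divisible by two. So $Y=\mathbb P^1\times\mathbb P^1$ and $a=18$. This is row 4.

If $a=3m$, then $K_Y^2=m(m-6)^2/3$ forces $3\mid m$. For $m=6$ we get $K_Y\equiv0$ and, by (2), $\chi=2$. This is row 7. For $m\ge9$ we get
$$\Phi=-\tfrac13m(m-6)(m+3)<0,\qquad g-1=\tfrac12m(m-3),$$
which contradicts Lemma 3.2.

### 4.2. Nontrivial first reduction

**Proposition 4.1.** *If $\nu>0$, then $\nu=2$ and $X$ is as in row 5.*

*Proof.* Intersecting (1) with an exceptional plane gives $m=5$. Put $d_i'=L'^{\,3-i}H'^{\,i}$. Then
$$d_0'=10+\nu,\qquad d_1=d_1'+\nu,\qquad d_2=d_2'-\nu,\qquad d_3=d_3'+\nu .$$
So (2) becomes
$$24\chi=20+d_1'-2d_2'-d_3'+2\nu.\tag{4}$$
For $(\mathbb P^3,\mathcal O(3))$ and $(Q^3,\mathcal O(2))$, the right side is $40$ and $18$ respectively, which is impossible. For a Veronese fibration with fibre $F$, we have $\chi=1$, $L'^2F=4$ and $2H'\equiv\beta F-L'$ with $\beta\in\mathbb Z$. Then (4) reads $192=90+36\beta+9\nu$, which is impossible modulo 9.

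So $H'$ is nef, and the Hodge index inequalities give
$$d_1'^2\ge(10+\nu)d_2',\qquad d_2'^2\ge d_1'd_3' .$$
By Castelnuovo's bound $g\le9$, so $d_1'+\nu=2g-12$ is even and at most 6.

If $d_2'>0$, these conditions force $d_3'=0$ and $(d_1',\nu,d_2')=(4,2,1)$, $(5,1,1)$ or $(5,1,2)$. The right side of (4) is then $26$, $25$ or $23$, which is impossible.

Hence $d_2'=d_3'=0$, and (4) gives $d_1'+2\nu=4$. By parity, $\nu=2$ and $d_1'=0$. So $g=7$, $H'\equiv0$, and $X'$ is Fano with $-K_{X'}^3=12$. Formula (3) gives $c_3(X)=-6$, so $c_3(X')=-10$. In the Iskovskikh–Mori–Mukai classification [IP], only the prime Fano threefolds of genus 7 have these invariants. ∎

### 4.3. Trivial first reduction

If $H=0$, then (2) gives $m=3$ or $4$. By Lemma 3.1, $X$ has type $(1,3)$ or $(2,2)$.

For a Del Pezzo fibration, write $H\equiv\beta F$ and $\delta=K_F^2$, so that $3\le\delta\le9$. Intersecting (1) with $F$ gives $(8-m)\delta=12$. The case $\delta=3$ is impossible: a quadric containing a cubic surface contains the $\mathbb P^3$ it spans, and $Q^5$ contains no $\mathbb P^3$. So $(m,\delta)=(5,4)$ or $(6,6)$. In both cases (2), with $\chi=1$, gives $\beta=1$. These are rows 6 and 8.

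## 5. Conic bundles

Let $X=X'$ and let $p:X\to Y$ be the conic fibration. We also write $H$ for the ample divisor on $Y$ that pulls back to $K_X+L$.

By [dC1], $p$ is flat and $Y$ is smooth. That step uses (1) and the known list of divisorial fibres, not the list in degree 10. The discriminant $D$ has at worst nodes, and the double lines lie exactly over the nodes [B, Proposition 1.2].

### 5.1. The equations

The set-up follows [BOSS] and [dC1]. Let $\mathcal E=p_*L$, $e=c_1(\mathcal E)$ and $K=K_Y$. Then $X\in|2\xi-M|$ on $\mathbb P(\mathcal E)$, where $\xi$ is the tautological class and $M\in\operatorname{Pic}Y$. Put $R=e-M$ and $P=p_*(L^2)=2e-M$. Then
$$P=2R+M,\qquad D=P-2M,\qquad H=K+R .$$
These classes have the following positivity properties.

* **$P$ is ample.** It is effective and positive on every curve.
* **$e$ is ample.** Two conics in a plane meet, so the map sending $y\in Y$ to the plane $\Pi_y$ of its conic is injective.
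* **$R$ is nef.** The adjugate of the equation of $X$ is a map $S^2\mathcal E\to\mathcal O(2R)$. It is onto away from the nodes of $D$, and $\mathcal E$ is globally generated.

From $c(T_X)=c(T_Y)\,c(\mathcal E^*\otimes L)/(1+2L-M)$ we get $p_*c_2(X)=D-2K$. Pushing down (1) therefore gives $D-2K\equiv(7-m)P+6H$. Equivalently,
$$8K\equiv(m-9)P+M,\qquad 8H\equiv(m-5)P-3M.\tag{5}$$
Put $a=P^2$, $u=PM$, $v=M^2$, $b=PH$ and $c=H^2$. Then $d_1=b$, $d_2=2c$ and $d_3=0$, with
$$8b=(m-5)a-3u,\qquad 64c=(m-5)^2a-6(m-5)u+9v .$$
Counting Euler numbers of fibres gives $c_3(X)=2c_2(Y)-D(D+K)$. By Noether's formula, $24\chi-c_3(X)=2K^2+D(D+K)$. Substituting into (3) and (2), we obtain
$$(11m-63)a=32m(2m-11)+(3m-10)u+19v,\tag{6}$$
$$384\chi=32m(7-m)+(m-3)(m-5)a-6u-9v.\tag{7}$$
Reducing (7) modulo 3 shows that
$$m\not\equiv2\pmod 3,\qquad\text{and}\qquad 3\mid a\ \text{ if }\ m\equiv1\pmod3.\tag{8}$$

### 5.2. The case $m\le8$

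By (5), $-6K\equiv2H+(8-m)P$ is ample. So $\chi=1$, and (2) reads
$$24=2m(7-m)+(m-4)b-4c .$$
This is impossible for $m\le4$. By (8), $m=6$ or $7$.

**$m=6$.** Here $b=6+2c$. Equation (6) becomes $a=31b-76c-108=78-14c$. Hence $H(H+K)=-2$ and $K^2=10-c$. A polarized surface of sectional genus zero is $\mathbb P^2$ or a Hirzebruch surface. So either $c=1$ and $Y=\mathbb P^2$, or $c=2$ and $Y=\mathbb P^1\times\mathbb P^1$. These are rows 9 and 10.

**$m=7$.** Here $c=3j$ and $b=8+4j$ for an integer $j\ge1$. Equation (6) becomes $2a=109b-152c-756$, so $a=58-10j$. The numbers $K^2=(5+j)/2$ and $KP=(j-37)/3$ are integers, and $a>0$. Hence $j=1$ and $K^2=3$. This is row 11.

From now on $m\ge9$. The equation of $Q$ gives a section of $2\xi$ vanishing on $X$. So **either every plane $\Pi_y$ lies in $Q$, or $M$ is effective**.

### 5.3. Every plane lies in $Q$

The planes in $Q^5$ form the spinor variety $\mathbb S\cong Q^6$, and $Y\to\mathbb S$ is injective. Let $\sigma$ be the pull-back of the hyperplane class of $\mathbb S$. Then $e=2\sigma$ and $c_2(\mathcal E)=2\sigma^2$. The equality $\xi^3(2\xi-M)=2m$ gives $\sigma R=m$.

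Put $t=\sigma^2>0$ and $r=R^2\ge0$. Since $P=2\sigma+R$ and $M=2\sigma-R$, equations (5) and (6) become
$$8K\equiv2(m-8)\sigma+(m-10)R,\qquad16(m-9)t+(7m-46)r=2m(5m-44).$$
For $m=9$ we get $17r=18$. For $m=10$ we get $2t+3r=15$, while $\sigma\equiv2K$ forces $4\mid t$. Both are impossible. So $m\ge11$ and $K$ is ample. Moreover $8t\le5m+1+9/(m-9)$, so
$$8t\le5(m+1).\tag{9}$$

We claim that the image of $Y$ spans at least a $\mathbb P^4$. Suppose not. Since $Y$ is not rational, the image is not a plane or a quadric, so it lies in a $\mathbb P^3\subset\mathbb S$. By triality, the planes parametrized by such a $\mathbb P^3$ either all lie in one hyperplane, or all meet a fixed plane $\Pi$ in at least a line. In the first case $X$ is degenerate, hence a complete intersection, which is impossible. In the second case every conic meets $\Pi$. Then $\Pi\subset X$ and $\Pi$ dominates $Y$, contradicting the ampleness of $K$. This proves the claim.

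Castelnuovo's bound for a general hyperplane section of the image now gives $t+K\sigma\le t^2/2-2t$. That is,
$$4t^2-(2m+8)t-m(m-10)\ge0 .$$
The left side is convex in $t$ and negative at $t=0$. At $t=5(m+1)/8$ it equals $-\frac{11}{16}(m^2-10m+5)<0$. This contradicts (9).

### 5.4. $M$ is effective

Put $w=u+v=2eM$. From $DP\ge0$, the Hodge index theorem, and $DR\ge0$, we get
$$0\le u\le a/2,\qquad v\le u^2/a,\qquad a-3u+2v\ge0.\tag{10}$$
If $M\ne0$, then $u>0$ and $w>0$. Equation (6) gives
$$\frac{32m(2m-11)}{11m-63}\le a\le\frac{128m(2m-11)}{38m-251},\tag{11}$$
where the lower bound is asserted only for $m\ge10$.

**Bounding $m$.** Suppose $m\ge22$. Then $a\le8m$, so $b\le m^2$. Also $8c\le(m-5)b$ by (5). Hence
$$\Phi\le64m-12m^2+\tfrac12(27-m)b\le64m-\tfrac{19}2m^2<0 .$$
Lemma 3.2 gives $b\le2m(m-3)/3$. By (6), this is equivalent to
$$(3m^2-77m+334)u+19(m-5)w\le\tfrac{16}3m(-m^2+30m-141).\tag{12}$$
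The coefficients on the left are positive, so $m\le24$. For $m=24$, inequality (12) reads $214u+361w\le384$, which forces $M=0$.

**The case $M=0$.** Here $R^2=8m(2m-11)/(11m-63)$ is an integer. Multiplying the numerator by $121$ shows that $11m-63$ divides $2520$. For $9\le m\le24$, this leaves $m=9$ and $m=21$.

For $m=21$, equation (7) gives $\chi=137/2$, which is absurd. For $m=9$ we get $a=56$, $K\equiv0$, $\chi=2$, $H^2=14$ and $b=28$. This is row 12.

**The case $M\ne0$.** By (8) and the bound above, it remains to exclude
$$m=9,\ 10,\ 12,\ 13,\ 15,\ 16,\ 18,\ 19,\ 21,\ 22 .$$
Put $x=KP$ and $y=K^2$. By (5),
$$8x=(m-9)a+u,\qquad 64y=(m-9)^2a+2(m-9)u+v .$$
Riemann–Roch gives $x\equiv a\pmod2$, so
$$u\equiv(1-m)a\pmod{16}.\tag{13}$$
If $m$ is odd, the relation $8K\equiv(m-8)P-2R$ shows that $P$ is divisible by 2 in $\operatorname{Num}Y$. By (5), $M$ is then divisible by 4, and by 8 if $m\equiv1\pmod 4$. The ranges below come from (10) and (11).

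* **$m=9,13,21$.** Here $16\mid u$, $64\mid v$ and $a\le152$. So $u\le64$ and $-64<v\le38$, which gives $v=0$. Equation (6) reads $36a=2016+17u$, $80a=6240+29u$, or $168a=20832+53u$. So $u$ is divisible by $36$, $80$ or $168$. None of $16,32,48,64$ is.

* **$m=10$.** Equations (6) and (7) give $36\chi=90+22y$, so $9\mid y$. But $0<64y=a+2u+v\le9a/4$ and $a\le89$, so $1\le y\le3$.

* **$m=12$.** Equations (6) and (7) read $3a=8(11x-19y-78)$ and $2\chi=2x-3y-10$. So $a$, $x$ and $y$ are even, and then $16\mid a$. As $73\le a\le97$, we have $a=80$ or $96$. With $0<8x-3a\le a/2$, the only solutions are $(a,x,y)=(80,34,14)$ and $(96,38,16)$. They give $(u,v)=(32,-16)$ and $(16,64)$. These violate the third and the second condition in (10), respectively.

* **$m=15$.** Write $(a,u,v)=(4a',8u',16v')$. Then $51a'=1140+35u'+38v'$, with $1\le u'\le7$ and $-u'/2<v'\le1$. Reduction modulo 17 forces $1+u'+4v'=0$. So $(u',v')=(3,-1)$ or $(7,-2)$. The right side is then $1207$ or $1309$, and neither is divisible by 3.

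* **$m=16$.** Equation (6) reads $113a=10752+38u+19v$, so $a\equiv2\pmod{19}$. As $96\le a\le120$, we get $a=97$ or $116$. This contradicts (8).

* **$m=18$.** Equation (6) reads $135a=14400+25u+19w$. So $5\mid w$, and (13) gives $16\mid w$. Since $a\le133$ and $w\le3u/2\le3a/4$, we get $w=80$ and $54\le u\le66$. But then $27a=3184+5u$ requires $u\equiv22\pmod{27}$.

* **$m=19$.** Here $12\mid a$ and $113\le a\le139$, so $a=120$ or $132$. With $(u,v)=(8u',16v')$, we get $47u'+38v'=138$ or $357$. So $u'\equiv28$ or $27\pmod{38}$. But $1\le u'\le8$.

* **$m=22$.** Equation (6) and inequality (12) read $179a=23232+37u+19w$ and $92u+323w\le4106$. So $u\le44$ and $130\le a\le139$. By (8), $a=132$, $135$ or $138$. The equation gives $u\equiv3,17,12\pmod{19}$ respectively, while (13) gives $u\equiv12,13,14\pmod{16}$. No $u$ with $0<u\le44$ satisfies any of these pairs.

This proves that the list in Theorem C is complete.

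## 6. Existence

Examples for rows 1–4, 6 and 7 are constructed in [dC2]. For the other rows we use Kleiman's Bertini theorem [K]. Let $A,B$ be bundles on $Q^5$ of ranks $r-1$ and $r$, with $A^*\otimes B$ globally generated. Then a general map $A\to B$ drops rank by at most one, and does so along a smooth threefold of class $c_2(B-A)$. This threefold is connected, since any two threefolds in $Q^5$ meet.

We need two globally generated bundles on $Q^5$ [O1, O2]:

* the dual spinor bundle $\mathcal S$, of rank 4, with $c(\mathcal S)=1+2h+2h^2+h^3$;
* the twisted Cayley bundle $\mathcal C(2)$, of rank 2, with $c(\mathcal C(2))=1+3h+3h^2$.

### Rows 8–12

Take $A=\mathcal O^{r-1}$ and $B$ globally generated with $c_1(B)=4h$. Then $X$ is isomorphic to the zero locus of a section of $B\boxtimes\mathcal O(1)$ on $Q\times\mathbb P^{r-2}$. By adjunction, $H$ is the pull-back of $\mathcal O_{\mathbb P^{r-2}}(1)$, so it is nef. If $c_i(B)=\gamma_ih^i$, then $m=\gamma_2$ and $d_j=2\gamma_{j+2}$.

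Let $\pi:Q^5\to\mathbb P^5$ be the projection from a point not on $Q$.

| $B$ | $(\gamma_2,\gamma_3,\gamma_4,\gamma_5)$ | $(d,g)$ |
|---|---|---|
| $\mathcal C(2)\oplus\mathcal O(1)$ | $(6,3,0,0)$ | $(12,10)$ |
| $\mathcal O(1)^4$ | $(6,4,1,0)$ | $(12,11)$ |
| $\mathcal S\oplus\mathcal O(2)$ | $(6,5,2,0)$ | $(12,12)$ |
| $\pi^*\Omega_{\mathbb P^5}(2)$ | $(7,6,3,0)$ | $(14,14)$ |
| $\pi^*\bigwedge^2(T_{\mathbb P^5}(-1))$ | $(9,14,14,0)$ | $(18,24)$ |

In each case $H$ is nef and $H^3=0$. By the classification, these threefolds realize rows 8–12 in order. Rows 9, 11 and 12 contain the double covers of scrolls already noted in [dC1].

### Row 5 and the exceptional second reductions

Let $G$ be globally generated of rank 3, and let $j\ge1$. Let $X$ be the degeneracy locus of a general map $(s,t):\mathcal O\oplus\mathcal O(-j)\to G$. It contains the smooth surface $E=\{s=0\}$, and $t$ vanishes nowhere on $E$. Near $E$ in $X$ we have $s=\lambda t$, where $\lambda$ is a section of $\mathcal O(-j)$ with zero scheme $E$. Hence
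$$N_{E/X}=\mathcal O_E(-j).$$

Since $c_4(\mathcal S)=0$, a general section of $\mathcal S$ vanishes nowhere. Take $G=\mathcal S/\mathcal O$. Then $E$ has degree 2 and $K_E=\mathcal O_E(-3)$, so $E$ is a pair of disjoint planes. Also $m=2+2j+j^2$.

* For $j=1$ we get $d=10$. By §4.1 the first reduction exists, and it contracts both planes. By Proposition 4.1 this is row 5.
* For $j=2$ we get $d=20$, so $X$ is of log-general type. As $H|_E$ is trivial, the second reduction contracts both planes to points.

Finally, take $G=\mathcal O(1)^3$ and $j=1$. Then $d=14$, and $E$ is a quadric surface on which $H$ is trivial. Row 11 contains no such surface. So $X$ is of log-general type, and its second reduction contracts $E$ to a point.

Together with Proposition 4.1, this completes the proofs of Theorem C and Corollary D. ∎

## 7. Proof of Theorem B

The Segre variety has no first reduction. In every other case $\operatorname{Pic}X=\mathbb ZL$, by Theorem A for $n=6$ and by Barth–Larsen for $n\ge7$. So every nef and big divisor is ample, and the reductions are isomorphisms. Write $K_X=(c-n)L$ with $c\in\mathbb Z$.

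Suppose $c\le4$. A general threefold section has Picard number one, by the Lefschetz theorem, and is not of log-general type. All twelve rows of Theorem C have Picard number at least two. So the section is one of the four complete intersections listed there, and Lemma 3.1 shows that $X$ is a complete intersection. This proves part 1.

For part 2, it remains to treat $n=6$ and $c=5$. Dividing $c(T_Q)=1+6h+16h^2+24h^3+22h^4+\cdots$ by $c(N)=1+5L+mL^2$ gives
$$c_1=L,\quad c_2=(11-m)L^2,\quad c_3=(4m-31)L^3,\quad c_4=(m^2-31m+177)L^4 .$$
Since $X$ is Fano,
$$1=\chi(\mathcal O_X)=\frac{-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4}{720}=\frac{m(2m^2-35m+198)}{360}.$$
This says $(m-4)(m-6)(2m-15)=0$. By Lemma 3.1, $X$ is a complete intersection of type $(1,4)$ or $(2,3)$. ∎
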